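\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Wh}{Wh}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\maps}{\longrightarrow}

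\begin{document}

\title[A short proof of the Novikov conjecture for FDC groups]{A short proof of the integral $K$--theoretic Novikov conjecture for groups with finite decomposition complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramras, Tessera, and Yu proved that the assembly map in algebraic $K$--theory is split injective for every group with finite decomposition complexity and a finite classifying space. We derive this theorem from standard formal properties of $K$--theory, using neither Rips complexes nor continuous control. The main step lifts a given class to the homotopy pushout attached to a single decomposition. The same step also reproves their vanishing theorem for the continuously controlled $K$--theory of bounded geometry metric spaces.
\end{abstract}

\maketitle

\section{Introduction}

Finite decomposition complexity (FDC) is a large-scale property of metric spaces due to Guentner, Tessera, and Yu~\cite{GTY-rigid, GTY-FDC}. It asks that a space be reducible to uniformly bounded pieces by repeatedly splitting it into two well-separated collections of subspaces, however much separation is demanded at each step (Definition~\ref{fdc}). Spaces of finite asymptotic dimension have FDC, and so do countable linear groups.

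For a group $\Gamma$ and a unital ring $R$, Loday's assembly map~\cite{Loday} compares the homology of $B\Gamma$, with coefficients in the non-connective $K$--theory spectrum $\bbK(R)$, to the $K$--theory of $R[\Gamma]$. Bartels~\cite{Bartels} and Carlsson--Goldfarb~\cite{CG} showed that it is split injective when $B\Gamma$ is finite and $\Gamma$ has finite asymptotic dimension. Our purpose is to give a short proof of the following generalization, due to Ramras, Tessera, and Yu~\cite[Theorem 1.1]{RTY}.

\begin{theorem}\label{assembly}
Suppose that $\Gamma$ has finite decomposition complexity and that $B\Gamma$ has a finite CW model. Then the assembly map
$$H_*(B\Gamma;\bbK(R))\maps K_*(R[\Gamma])$$
is split injective, for every ring $R$ and in every degree $*\in\bbZ$.
\end{theorem}

As in~\cite{RTY}, the proof allows an arbitrary additive category $\A$ in place of $R$. We deduce Theorem~\ref{assembly} from a statement about assembly maps with coefficients, in which no finiteness condition appears.

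\begin{theorem}\label{coefficients}
Let $\Gamma$ be a countable group with finite decomposition complexity, acting by translation on the category $\mP=\prod_\Gamma\A$. Then the assembly map $\bbK(\mP)_{h\Gamma}\to\bbK(\mP[\Gamma])$ is a weak equivalence.
\end{theorem}

In~\cite{RTY}, the corresponding role is played by the next result~\cite[Theorem 1.2]{RTY}, which concerns the continuously controlled categories $\A_c$ of the Rips complexes $P_sX$. We do not need it for Theorem~\ref{assembly}, but our argument proves it too.

\begin{theorem}\label{rips}
For every bounded geometry metric space $X$ with finite decomposition complexity, $\colim_s K_*(\A_c(P_sX))$ is zero in all degrees.
\end{theorem}

A single decomposition does not give a Mayer--Vietoris sequence for its pieces, since a morphism may jump from one piece to another. Ramras, Tessera, and Yu overcome this by taking a sequence of decompositions whose separation tends to infinity, copying a class into every term, and disregarding finitely many terms. We keep this idea. In~\cite{RTY}, however, the induction is then carried out on sequences. Each term needs its own Rips parameter, enlarging these parameters destroys the separation, and a second Mayer--Vietoris sequence, for relative Rips complexes, is needed to compensate. Limit ordinals require a further argument. Kasprowski~\cite{Kasprowski} extended the method to groups with torsion, and Bunke, Engel, Kasprowski, and Winges~\cite{BEKW} axiomatized it for coarse homology theories. These more general treatments also work with sequences of Rips complexes.

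Here the sequence serves only to lift a given class to a homotopy pushout (Proposition~\ref{key}). We restrict the lift to \emph{one} term of the sequence, and only then apply the induction hypothesis. Consequently the hypothesis never refers to sequences, one Mayer--Vietoris square suffices, and nothing has to be done at limit ordinals. A second simplification comes from working directly with the cofiber of the assembly map. The base case becomes the statement that assembly is an equivalence for induced coefficients, and descent becomes an interchange of homotopy orbits with homotopy fixed points. In particular, we never put a metric on $E\Gamma$.

Several other ingredients have clear precedents. Describing coarse assembly as assembly with coefficients in functions on the group is familiar in operator $K$--theory~\cite{Yu, STY}, where Guentner, Willett, and Yu~\cite{GWY} have also applied decomposition arguments to crossed products. Bunke's short proof for finite asymptotic dimension~\cite{Bunke} likewise passes from a sequence back to a single term. The descent argument is a form of Carlsson's~\cite{Carlsson-assembly}.

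\vspace{.1in}
\noindent{\bf Organization:} Section~\ref{modules} lists the facts we quote and introduces geometric modules. Section~\ref{MV-sec} contains the Mayer--Vietoris argument, and Section~\ref{FDC} the induction on decomposition complexity. Theorems~\ref{coefficients} and~\ref{assembly} are proven in Section~\ref{assembly-sec}. Section~\ref{Rips-sec}, on which nothing else depends, proves Theorem~\ref{rips}.

\section{Geometric modules}\label{modules}

\subsection{$K$--theory and assembly with coefficients}

All additive categories are small, and $\bbK$ denotes the non-connective $K$--theory functor of Pedersen--Weibel~\cite{PW}.

Let $\mS$ be a full additive subcategory of $\mcC$. A \emph{Karoubi filtration} assigns to each object $M$ of $\mcC$ a directed family of splittings $M=M_\lambda\oplus M'_\lambda$ with $M_\lambda\in\mS$, compatibly with direct sums. One requires that every morphism from $M$ to an object of $\mS$ factor through some projection $M\to M_\lambda$, and that every morphism from an object of $\mS$ to $M$ factor through some inclusion $M_\lambda\to M$. The quotient $\mcC/\mS$ is obtained by killing the morphisms that factor through objects of $\mS$. We use three standard facts.

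\begin{itemize}
\item[(K1)] $\bbK$ takes equivalences to weak equivalences and directed colimits to homotopy colimits (see~\cite{LS}).
\item[(K2)] If $\mS\subset\mcC$ has a Karoubi filtration, then $\bbK(\mS)\to\bbK(\mcC)\to\bbK(\mcC/\mS)$ is a homotopy fibration sequence~\cite[Theorem 1.28]{CP}, \cite{Cardenas-Pedersen}.
\item[(K3)] For any family of additive categories, $\bbK(\prod_i\mcC_i)\to\prod_i\bbK(\mcC_i)$ is a weak equivalence~\cite{Carlsson-prod, Carlsson-assembly}; see also~\cite{KW}.
\end{itemize}

A \emph{$\Gamma$--category} is an additive category $\B$ with a strict action of $\Gamma$ by additive functors. The crossed product $\B[\Gamma]$ has the same objects as $\B$. Its morphisms $M\to N$ are finite formal sums $\sum_g\phi_g\cdot g$ with $\phi_g\colon gM\to N$, composed by the rule
$$(\psi\cdot h)(\phi\cdot g)=(\psi\circ h(\phi))\cdot hg.$$

Let $\widetilde\B$ be the category of pairs $(M,g)$ with $M\in\B$ and $g\in\Gamma$, in which a morphism $\phi\colon(M,g)\to(N,h)$ is a morphism $M\to N$ of $\B$. For the diagonal action, the projection $\widetilde\B\to\B$ is an \emph{equivariant equivalence}, by which we mean an equivariant functor that is an equivalence of the underlying categories. The functor $\widetilde\B\to\B[\Gamma]$ given by $(M,g)\mapsto g^{-1}M$ and $\phi\mapsto h^{-1}(\phi)\cdot h^{-1}g$ is $\Gamma$--invariant. It therefore induces the \emph{assembly map}
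$$\alpha_\B\colon\ \bbK(\B)_{h\Gamma}\simeq\bbK(\widetilde\B)_{h\Gamma}\maps\bbK(\B[\Gamma]),$$
where $(-)_{h\Gamma}=E\Gamma_+\wedge_\Gamma(-)$. This is the Davis--L\"uck assembly map~\cite{DL} for the trivial family of subgroups, with coefficients as in Bartels--Reich~\cite[Sections 2 and 3]{BR}. When $\B$ is the category of finitely generated free $R$--modules with the trivial action, it induces the map in Theorem~\ref{assembly}; see~\cite{HP} for the comparison of the standard descriptions.

We write $\Wh(\B)$ for the homotopy cofiber of $\alpha_\B$. It is functorial for equivariant additive functors. The constructions $\widetilde\B$ and $\B[\Gamma]$ preserve equivalences and directed colimits. So by (K1), $\Wh$ takes equivariant equivalences to weak equivalences and directed colimits to homotopy colimits.

\subsection{Modules supported in an ideal}\label{ideals}

Fix an additive category $\A$. Until Section~\ref{Rips-sec}, the letter $X$ denotes a countable group $\Gamma$ with a right-invariant metric whose balls are finite. Inversion exchanges left- and right-invariant metrics, so the choice of side does not affect FDC. To keep our categories small, we fix an infinite set $\Omega$ with $|\Omega|\geq|X|$ and use only index sets of cardinality at most $|\Omega|$.

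For a set $I$, we regard $X\times I$ as a union of copies of $X$ at infinite distance from one another. A subset $Y\subset X\times I$ is determined by its \emph{slices} $Y_i\subset X$. We write $N_tY$ for the union of the closed $t$--balls centered at points of $Y$. The group $\Gamma$ acts freely on $X\times I$ by left multiplication, and $N_tY$ is the union of the finitely many translates $gY$ with $d(g,1)\leq t$.

\begin{definition}
An \emph{ideal} on $X\times I$ is a non-empty collection of subsets that is closed under passing to subsets, under finite unions, and under each $N_t$. The ideal $\gen{Y}$ consists of all subsets of the sets $N_tY$, $t\geq0$. The sum $\I+\J$ of two ideals consists of the unions $Z\cup Z'$ with $Z\in\I$ and $Z'\in\J$.
\end{definition}

\begin{definition}
A \emph{geometric module} $M$ over $X\times I$ consists of a set $B\subset\Omega$, a finite-to-one map $\ell\colon B\to X\times I$, and objects $M_b\in\A$ for $b\in B$. Its \emph{support} is $\ell(B)$. A matrix of morphisms $\phi_{b'b}\colon M_b\to M'_{b'}$ has \emph{propagation at most $r$} if $\phi_{b'b}=0$ whenever $d(\ell(b),\ell'(b'))>r$.

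For an ideal $\I$, let $\A_0(\I)$ be the additive category of modules with support in $\I$ and matrices of propagation zero. It is a $\Gamma$--category: $g$ replaces $\ell$ by $g\ell$ and leaves matrices unchanged. We abbreviate $\Wh(\A_0(\I))$ to $\Wh(\I)$.
\end{definition}

Since the action on $X\times I$ is free and balls are finite, the rule $\sum\phi_g\cdot g\mapsto\sum\phi_g$ identifies the morphisms of $\A_0(\I)[\Gamma]$ with the matrices of finite propagation.

We need two operations on modules. First, for $Z\subset X\times I$, the \emph{restriction} $M|_Z$ is obtained by replacing $B$ with $\ell^{-1}(Z)$. When $Z=X\times I'$ for a subset $I'\subset I$, restriction is an equivariant additive functor.

Second, let $f\colon J\to I$ be a map, and write $f$ also for $\mathrm{id}_X\times f$. Note that $f(N_tZ)=N_t(fZ)$. Suppose that $f$ is finite-to-one on each member of an ideal $\J$ and carries it to a member of $\I$. Replacing $\ell$ by $f\ell$, and leaving matrices unchanged, defines the equivariant \emph{pushforward} functor $\A_0(\J)\to\A_0(\I)$. Carrying the set $B$ along is a standard device in controlled algebra. It ensures that pushforwards compose strictly and commute strictly with the corresponding restrictions.

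\section{Mayer--Vietoris squares}\label{MV-sec}

We begin with the usual Mayer--Vietoris argument of bounded $K$--theory. We then apply it to a sequence of decompositions in order to separate their pieces.

\subsection{Mayer--Vietoris for two ideals}

\begin{lemma}\label{MV}
For ideals $\I$ and $\J$ on $X\times I$, the functor $\Wh$ takes the square of inclusions
\begin{equation}\label{ideal-square}
\vcenter{\xymatrix{
\A_0(\I\cap\J)\ar[r]\ar[d]&\A_0(\I)\ar[d]\\
\A_0(\J)\ar[r]&\A_0(\I+\J)}}
\end{equation}
to a homotopy pushout square.
\end{lemma}

\begin{proof}
Let $\mcC(-)$ stand for either $\A_0(-)$ or $\A_0(-)[\Gamma]$. Homotopy orbits and homotopy cofibers preserve homotopy pushouts, so it suffices to treat $\bbK(\mcC(-))$.

A morphism of propagation at most $r$ between a module $M$ and a module supported in $Z$, in either direction, factors through the summand $M|_{N_rZ}$. Hence the splittings $M=M|_Z\oplus M|_{(X\times I)\setminus Z}$, with $Z$ in the smaller ideal, give Karoubi filtrations for both vertical inclusions. By (K2), it remains to see that
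$$\mcC(\J)/\mcC(\I\cap\J)\maps\mcC(\I+\J)/\mcC(\I)$$
is an equivalence. It is full because $\mcC(\J)$ is a full subcategory. It is essentially surjective because each object of $\mcC(\I+\J)$ is the sum of an object of $\mcC(\I)$ and an object of $\mcC(\J)$. Finally, if a morphism $M\to M'$ of $\mcC(\J)$ factors through an object of $\mcC(\I)$, then it factors through $M|_Z$ for some $Z\in\I$. This module lies in $\mcC(\I\cap\J)$, so the functor is faithful.
\end{proof}

\subsection{Mayer--Vietoris for decompositions}

\begin{definition}
A \emph{decomposition} $D$ of $Y\subset X\times I$ consists of maps $p\colon J\to I$ and $q\colon L\to I$, together with subsets $U\subset X\times J$ and $V\subset X\times L$, such that $Y=pU\cup qV$, $p$ is injective on $U$, and $q$ is injective on $V$. We call $D$ \emph{$n$--separated} if $p$ is injective on $N_nU$ and $q$ is injective on $N_nV$.
\end{definition}

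Thus every piece $U_j$ or $V_l$ of a slice of $Y$ is placed in its own copy of $X$. Given $D$, consider the fiber products
$$W_t=N_tU\times_{X\times I}N_tV\ \subset\ X\times(J\times_IL).$$
The slice of $W_t$ at $(j,l)$ is $N_tU_j\cap N_tV_l$. Since $N_rW_t\subset W_{t+r}$, the subsets of the sets $W_t$ form an ideal $\W$.

A ball in $X$ is finite, so it meets only finitely many of the disjoint sets $U_j$ with $p(j)=i$. Hence $p$ is finite-to-one on $N_tU$. Likewise $q$ is finite-to-one on $N_tV$, and therefore both projections are finite-to-one on $W_t$. Pushforward now gives a commutative square of $\Gamma$--categories
$$Q(D)\colon\qquad\vcenter{\xymatrix{
\A_0(\W)\ar[r]\ar[d]&\A_0\gen{U}\ar[d]\\
\A_0\gen{V}\ar[r]&\A_0\gen{Y}.}}$$
Let $\bbH(D)$ be the homotopy pushout of $\Wh\gen{U}\leftarrow\Wh(\W)\to\Wh\gen{V}$. The square provides a map $\bbH(D)\to\Wh\gen{Y}$.

\begin{proposition}\label{key}
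Suppose that for each $n\geq1$, the set $Y$ has an $n$--separated decomposition $D_n$ with $\bbH(D_n)\simeq*$. Then $\Wh\gen{Y}\simeq*$.
\end{proposition}

\begin{proof}
Let $D^m=\coprod_{n\geq m}D_n$. This is a decomposition of $Y^m=\coprod_{n\geq m}Y$, and we write $U^m$, $V^m$, and $W^m_t$ for the associated sets. Restriction gives maps of squares
$$Q(D^m)\maps Q(D^{m+1})\qquad\text{and}\qquad Q(D^m)\maps Q(D_m).$$
Let $Q'_m$ be the square (\ref{ideal-square}) for the ideals $\gen{pU^m}$ and $\gen{qV^m}$, whose sum is $\gen{Y^m}$. Pushforward gives maps $Q(D^m)\to Q'_m$ that commute with restriction. We claim that
\begin{equation}\label{germs}
\colim_mQ(D^m)\maps\colim_mQ'_m
\end{equation}
is an isomorphism of squares of $\Gamma$--categories.

At the lower right corner it is the identity. At each other corner, the ideal in $Q(D^m)$ consists of the subsets of certain sets $Z^m_t$, $t\geq0$, namely $N_tU^m$, $N_tV^m$, or $W^m_t$. Let $f$ be the map along which we push forward. The images $fZ^m_t$ are, respectively,
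$$N_t(pU^m),\qquad N_t(qV^m),\qquad N_t(pU^m)\cap N_t(qV^m),$$
and their subsets make up the ideal at the same corner of $Q'_m$. So the two sides of (\ref{germs}) are the colimits, over pairs $(t,m)$, of the full subcategories of modules supported in $Z^m_t$ and in $fZ^m_t$. If $m\geq t$, then $f$ is injective on $Z^m_t$ because $D^m$ is $m$--separated, and pushforward is an isomorphism between these subcategories. The pairs with $m\geq t$ are cofinal, which proves the claim.

Since $\Wh$ commutes with directed colimits, the claim and Lemma~\ref{MV} yield an isomorphism
\begin{equation}\label{lift}
\colim_m\pi_*\bbH(D^m)\xrightarrow{\ \cong\ }\colim_m\pi_*\Wh\gen{Y^m}.
\end{equation}

Let $\Delta\colon\A_0\gen{Y}\to\A_0\gen{Y^1}$ be the equivariant functor that repeats a module or a matrix over every copy of $Y$. It replaces $B$ by $B\times\bbN$, regarded as a subset of $\Omega$ through a fixed bijection $\Omega\times\bbN\cong\Omega$. Consider the commutative diagram
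$$\xymatrix{
&&\bbH(D^m)\ar[r]\ar[d]&\bbH(D_m)\ar[d]\\
\Wh\gen{Y}\ar[r]^-{\Delta}&\Wh\gen{Y^1}\ar[r]&\Wh\gen{Y^m}\ar[r]&\Wh\gen{Y},}$$
in which the unlabeled horizontal maps are restrictions. The functor inducing the bottom composite only renames the sets $B$. It is thus an equivariant equivalence, and the bottom composite is a weak equivalence for every $m$.

Now let $x\in\pi_*\Wh\gen{Y}$. By (\ref{lift}), there is an $m$ for which the image of $x$ in $\pi_*\Wh\gen{Y^m}$ lifts to $\pi_*\bbH(D^m)$. The image of $x$ under the bottom composite then comes from $\pi_*\bbH(D_m)=0$. Hence $x=0$.
\end{proof}

\section{Vanishing for families of finite decomposition complexity}\label{FDC}

We recall the definition of FDC from~\cite{GTY-rigid, GTY-FDC}, in the form used in~\cite{RTY}. A \emph{metric family} is a set of metric spaces. A collection of subspaces of a metric space is \emph{$r$--disjoint} if distinct members are at distance greater than $r$.

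\begin{definition}\label{fdc}
Let $\fD_0$ be the class of metric families whose members have uniformly bounded diameter. A family $\F$ lies in $\fD_{\gamma+1}$ if for every $r>0$ there are families $\F',\F''\in\fD_\gamma$ such that each $F\in\F$ is the union of an $r$--disjoint collection of subspaces belonging to $\F'$ and an $r$--disjoint collection of subspaces belonging to $\F''$. For a limit ordinal $\gamma$, put $\fD_\gamma=\bigcup_{\beta<\gamma}\fD_\beta$. A space $X$ has \emph{finite decomposition complexity} if $\{X\}\in\fD_\gamma$ for some $\gamma$.
\end{definition}

Call $Y\subset X\times I$ \emph{subordinate} to $\F$ if each non-empty slice of $Y$ is contained in a subspace of $X$ belonging to $\F$.

\begin{theorem}\label{vanishing}
If $Y\subset X\times I$ is subordinate to a family $\F\in\fD_\gamma$, for any ordinal $\gamma$, then $\Wh\gen{Y}\simeq*$.
\end{theorem}

The proof is by transfinite induction, and the next lemma is the base case.

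\begin{lemma}\label{bounded}
If the slices of $Y$ have uniformly bounded diameter, then $\Wh\gen{Y}\simeq*$.
\end{lemma}

\begin{proof}
Form $Z\subset Y$ by choosing one point in each non-empty slice. Then $\gen{Y}=\gen{Z}$, and the translates $gZ$ are pairwise disjoint. Let $\D$ be the full subcategory of $\B=\A_0\gen{Y}$ on the modules supported in $Z$.

Every object of $\B$ is supported in $EZ$ for some finite $E\subset\Gamma$, and the modules supported in $EZ$ form a category equivalent to $\prod_{g\in E}g\D$. Since $\bbK$ preserves finite products and directed colimits, the equivariant map $\Gamma_+\wedge\bbK(\D)\to\bbK(\B)$ is a weak equivalence. Hence so is $\bbK(\D)\to\bbK(\B)_{h\Gamma}$.

The composite of this last map with $\alpha_\B$ is induced by the inclusion $\D\to\B[\Gamma]$. This functor is fully faithful, because for $M,N\in\D$ and $g\neq1$ there is no non-zero morphism $gM\to N$ in $\B$. It is essentially surjective, because every object is a finite sum of objects $gM$ with $M\in\D$, and $gM\cong M$ in $\B[\Gamma]$. So $\alpha_\B$ is a weak equivalence.
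\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing}]
Lemma~\ref{bounded} covers $\fD_0$. If $\gamma$ is a limit ordinal, then $\F$ already lies in $\fD_\beta$ for some $\beta<\gamma$. So assume the theorem for $\gamma$, and let $Y$ be subordinate to $\F\in\fD_{\gamma+1}$.

Fix $n\geq1$, and take $\F',\F''\in\fD_\gamma$ as in Definition~\ref{fdc} with $r=2n$. Each non-empty slice $Y_i$ lies in a member of $\F$. Intersect $Y_i$ with the sets in the two $2n$--disjoint collections covering that member, and discard the empty intersections. As $i$ varies, the resulting pieces are the slices $U_j$ and $V_l$ of an $n$--separated decomposition $D_n$ of $Y$, with $U$ subordinate to $\F'$ and $V$ subordinate to $\F''$. By induction, $\Wh\gen{U}$ and $\Wh\gen{V}$ are contractible.

Let $W'_t\subset X\times(J\times_IL)$ have slices $U_j\cap N_tV_l$. It is subordinate to $\F'$, so $\Wh\gen{W'_t}\simeq*$ by induction. The triangle inequality gives
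$$W'_t\subset W_t\subset N_tW'_{2t}.$$
Thus $\W$ is the increasing union of the ideals $\gen{W'_t}$, and $\Wh(\W)$ is contractible as well. We conclude that $\bbH(D_n)\simeq*$ for every $n$, and Proposition~\ref{key} completes the induction.
\end{proof}

\section{The assembly map for FDC groups}\label{assembly-sec}

We now apply Theorem~\ref{vanishing} to the group itself and carry out the descent argument. Recall that $\mP=\prod_\Gamma\A$, with the action $(gA)_x=A_{g^{-1}x}$.

\begin{proof}[Proof of Theorem~\ref{coefficients}]
Take $I$ to be a point and $Y=X=\Gamma$. Theorem~\ref{vanishing} gives $\Wh\gen{\Gamma}\simeq*$. Choose a direct sum for each family of objects of $\A$ indexed by a finite subset of $\Omega$. Then
$$M\longmapsto\Big(\bigoplus_{b\in\ell^{-1}(x)}M_b\Big)_{x\in\Gamma}$$
is an equivariant equivalence $\A_0\gen{\Gamma}\to\mP$, so $\Wh(\mP)\simeq*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{assembly}]
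Since $B\Gamma$ is finite, $\Gamma$ is countable. Let a second copy $G$ of $\Gamma$ act on $\mP$ by $(hA)_x=A_{xh}$. This commutes with the first action, so $\alpha_\mP$ is $G$--equivariant. Let both groups act trivially on $\A$. The diagonal functor $\A\to\mP$ is then equivariant for both, and naturality of assembly gives a commutative square
$$\xymatrix@C=4em{
\bbK(\A)_{h\Gamma}\ar[r]^-{\alpha_\A}\ar[d]_u&\bbK(\A[\Gamma])\ar[d]^v\\
\big(\bbK(\mP)_{h\Gamma}\big)^{hG}\ar[r]^-{\alpha_\mP^{hG}}&\bbK(\mP[\Gamma])^{hG},}$$
where $(-)^{hG}$ denotes homotopy fixed points. The bottom map is a weak equivalence by Theorem~\ref{coefficients}. The map $u$ factors as
\begin{equation}\label{interchange}
\bbK(\A)_{h\Gamma}\maps\big(\bbK(\mP)^{hG}\big)_{h\Gamma}\maps\big(\bbK(\mP)_{h\Gamma}\big)^{hG},
\end{equation}
and we show that both of these maps are weak equivalences.

By (K3), the equivariant map $\bbK(\mP)\to\prod_\Gamma\bbK(\A)$ is a weak equivalence. The group $G$ permutes the factors of the target freely and transitively, so the diagonal identifies its homotopy fixed points with $\bbK(\A)$. Hence $\bbK(\A)\to\bbK(\mP)^{hG}$ is a weak equivalence, and so is the first map in (\ref{interchange}).

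For the second map, consider for a free $\Gamma$--CW complex $E$ the natural map
$$E_+\wedge_\Gamma\big(\bbK(\mP)^{hG}\big)\maps\big(E_+\wedge_\Gamma\bbK(\mP)\big)^{hG}.$$
It is a weak equivalence for $E=\Gamma$, and both sides turn cell attachments into cofibration sequences of spectra. It is therefore a weak equivalence whenever $E$ has finitely many orbits of cells. By hypothesis, we may take $E=E\Gamma$.

It follows that $u_*^{-1}(\alpha_\mP^{hG})_*^{-1}v_*$ is a left inverse for the assembly map $H_*(B\Gamma;\bbK(\A))\to K_*(\A[\Gamma])$. Taking $\A$ to be the category of finitely generated free $R$--modules gives the theorem.
\end{proof}

\section{Controlled $K$--theory of Rips complexes}\label{Rips-sec}

In this section $X$ is any metric space with \emph{bounded geometry}, meaning that the balls of each fixed radius have uniformly bounded finite cardinality. Ideals and decompositions are defined as before. The Rips complex $P_sX$ has a simplex for each non-empty subset of diameter at most $s$. It is locally finite and finite dimensional. We give it the path metric $d_s$ in which simplices are regular with edges of length one.

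For such a complex $P$, the objects of $\A_c(P)$ are modules with $\ell\colon B\to P\times[0,1)$, where compact sets have finite preimages under $\ell$. The morphisms are the row- and column-finite matrices that have finite propagation and are \emph{continuously controlled}. This means that each neighborhood $O$ of a point $(y,1)\in P\times[0,1]$ contains a neighborhood $O'$ of that point such that no non-zero entry links a point of $O'$ with a point outside $O$. Summing over the fibers of $\ell$ gives an equivalence with the category used in~\cite{RTY}. We quote one more standard fact.

\begin{itemize}
\item[(K4)] If $\sigma$ is a single simplex, then $\bbK(\A_c(\sigma))\simeq*$ \cite[Corollary 3.19 and Remark 3.20]{Bartels}.
\end{itemize}

For each point $y\in\bigcup_sP_sX$, choose a vertex $\bar y$ of the smallest simplex containing it. For a module over $P_sX\times I\times[0,1)$, let $\bar\ell\colon B\to X\times I$ be $\ell$ followed by $(y,i,\tau)\mapsto(\bar y,i)$. We define supports and restrictions $M|_Z$ using $\bar\ell$. Local finiteness and continuous control are unaffected by passing from a subcomplex to a larger complex, so we may form the increasing union $\bigcup_s\A_c(P_sX\times I)$. Let $\mO(\I)$ be its full subcategory on the modules with support in $\I$.

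\begin{lemma}\label{propagation}
The category $\mO(\I)$ is unchanged if propagation is measured in $X\times I$, using $\bar\ell$.
\end{lemma}

\begin{proof}
Let $y,z\in P_sX$. If $d(\bar y,\bar z)\leq r$, then $d_{s'}(y,z)\leq3$ for $s'=\max(r,s)$. Conversely, extend the function $d(\bar y,-)$ affinely over the simplices in the component of $y$. Its values at the vertices of any one simplex differ by at most $s$. Hence it is $C$--Lipschitz for $d_s$, where $C$ depends only on $s$ and $\dim P_sX$. It follows that $d(\bar y,\bar z)\leq C(d_s(y,z)+2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rips}]
By (K1), we must show that $\bbK(\mO\gen{X})\simeq*$. We repeat Sections~\ref{MV-sec} and~\ref{FDC} with $\mO$ in place of $\A_0$ and $\bbK$ in place of $\Wh$, omitting the group actions and measuring propagation as in Lemma~\ref{propagation}. Restriction and $\Delta$ are defined as before, and the proof of Lemma~\ref{MV} applies as written with $\mcC=\mO$. The nature of the category enters at only three other points.

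\emph{Pushforward.} Suppose that $f\colon J\to I$ is finite-to-one on the supports of $M$ and $M'$. A compact subset of $P_sX\times I$ lies in a finite subcomplex, so only finitely many $j\in J$ contribute to the pushforwards of $M$ and $M'$ over it. Hence these pushforwards are locally finite. A morphism $M\to M'$ stays continuously controlled: intersect a compact neighborhood of the point in question with the finitely many neighborhoods $O'$ belonging to the contributing indices $j$.

\emph{The isomorphism (\ref{germs}).} For $m\geq t$, pushforward from the modules supported in $Z^m_t$ to those supported in $fZ^m_t$ is still faithful and bijective on objects. Given a morphism of propagation at most $r$ in the target, restrict further so that $m\geq t+r$. Then $f$ is injective on $N_rZ^m_t\subset Z^m_{t+r}$, so the images of different slices of $Z^m_t$ have no points within distance $r$ of each other. The morphism is therefore block diagonal with respect to these slices. Each block is continuously controlled and has propagation at most $r$, so the morphism is a pushforward. Thus (\ref{germs}) is again an isomorphism.

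\emph{The base case.} Suppose that the slices of $Y$ have diameter at most $a$. For each non-empty slice, let $\sigma_{t,i}\subset P_{a+2t}X$ be the simplex spanned by $N_tY_i$. Let $\mO_t\subset\mO\gen{Y}$ be the full subcategory of modules lying over $\coprod_i\sigma_{t,i}\times[0,1)$. A module over $P_sX\times I\times[0,1)$ with support in $N_tY$ belongs to $\mO_{t+s}$, so $\mO\gen{Y}=\bigcup_t\mO_t$. In $\mO_t$, finite propagation says only that there are no entries between different indices $i$. Hence $\mO_t$ is equivalent to $\prod_i\A_c(\sigma_{t,i})$, and $\bbK(\mO\gen{Y})\simeq*$ by (K1), (K3), and (K4).

So Proposition~\ref{key} and Theorem~\ref{vanishing} hold for $\bbK(\mO(-))$. The case $Y=X$ is the desired result.
\end{proof}

\end{document}
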